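\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,mathrsfs,fullpage}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\dd#1{{\,\rm d}#1}
\def\ve{\varepsilon}
\def\bfi{\mathbf{i}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\VV{\mathbb{V}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Random unfriendly seating arrangement\\
in a theater and on graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of occupied seats when the unfriendly seating scheme is run on an arbitrary graph of bounded degree. Its variance is shown to be of the same order as the difference between its largest and smallest possible values. Central and local limit theorems with optimal convergence rates hold without any further hypothesis, the local one with an explicit periodic factor. For a theater with $m$ rows of $n$ seats this gives the classical local limit theorem, uniformly in $m$ and $n$. We also derive an identity for the probability generating function of a circular table with any number of rows, and an asymptotic expansion for a straight one. The approach combines a cluster expansion with the local structure of maximal independent sets.
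\end{abstract}

\section{Introduction}

The unfriendly seating arrangement problem goes back to a question of Freedman and Shepp \cite{FS62}. Customers arrive one by one at a row of $n$ seats, and each picks uniformly a seat that is neither occupied nor next to an occupied one. How many are seated when no such seat remains? The mean is $\frac12(1-e^{-2})(n+3)-1$ up to a factorially small error \cite{FR64}. An equivalent model had been considered by Flory \cite{Flory39} and Page \cite{Page59}, and asymptotic normality was proved by Runnenburg \cite{Runnenburg82}.

Let $X_{m,n}$ be the number of persons seated in $m$ rows of $n$ seats, where each person blocks the horizontal and the vertical neighbors. This is the \emph{theater} problem of Georgiou, Kranakis and Krizanc \cite{GKK09}. Chern, Hwang and Tsai \cite{CHT15} solved the case $m=2$ through Riccati equations. They expressed $\EE(t^{X_{2,n}})$, for $t\ne-1$, as a convergent series over the zeros in $z$ of
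\begin{equation}\label{lambert}
    (1+t)(1-tz)-(1-t)e^{-tz}.
\end{equation}
From this identity they deduced a Berry--Esseen bound of order $n^{-1/2}$ and the local limit theorem
\begin{equation}\label{CHT}
    \PP\left(X_{2,n}=\lfloor \mu_2 n+x\sigma_2\sqrt n\rfloor\right)
    =\frac{e^{-x^2/2}}{\sqrt{2\pi n}\,\sigma_2}
    \left(1+O\left(\frac{1+|x|^3}{\sqrt n}\right)\right)
\end{equation}
for $x=o(n^{1/6})$, where $\mu_2=1-\frac12e^{-1}$ and $\sigma_2^2=\frac34e^{-2}$. Their proof depends on the closed form. As far as we know, no local limit theorem has been proved for three or more rows.

The same procedure can be run on any finite graph $G=(V,E)$, where it produces the random greedy maximal independent set; see \cite{KMMS24}. Write $X_G$ for its size, and $\mu$ and $\sigma^2$ for the mean and variance of $X_G$. Central limit theorems on lattices are given in \cite{Penrose02,CGRV23}. For graphs of bounded degree, Penrose and Sudbury \cite{PS05} bounded the Kolmogorov distance to the normal law by
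\begin{equation}\label{PS}
    O\left(|V|^{1+\ve}\sigma^{-3}\right).
\end{equation}
They also gave a sufficient condition for $\sigma^2$ to be of order $|V|$, and examples of large graphs with $\sigma=0$. Upper bounds for the variance in terms of the numbers of vertices or edges appear in \cite{GG10,Shaikh26}. For packing in the continuum with finite input, moderate deviations were obtained in \cite{BESY08} and a local limit theorem in \cite{PP11}.

We show in this paper that the limit theorems of \cite{CHT15} need neither exact solvability nor a lattice. Suppose only that the degrees of $G$ are at most $\Delta$, and let $g(G)$ be the difference between the largest and the smallest size of a maximal independent set. We prove that
\[
    \sigma^2\asymp g(G)
\]
(Theorem~\ref{thm-var}). If $\sigma>0$, then \eqref{PS} can be replaced by the optimal $O(1/\sigma)$, and
\begin{equation}\label{main}
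    \sup_{k\in\mathbb Z}\left|\PP(X_G=k)-L\,\PP(X_G\equiv k \bmod L)\,
    \frac{e^{-(k-\mu)^2/(2\sigma^2)}}{\sqrt{2\pi}\,\sigma}\right|
    =O\left(\sigma^{-2}\right),
\end{equation}
where $L=\operatorname{lcm}(1,\dots,\Delta-1)$ (Theorem~\ref{thm-main}). All implied constants depend on $\Delta$ alone. Both the rate and the modulus in \eqref{main} are best possible. For the theater the periodic factor disappears, and \eqref{CHT} extends to every number of rows, which may grow with $n$ (Theorem~\ref{thm-theater}). We also obtain factorial error terms for all cumulants of $X_{m,n}$ (Theorem~\ref{thm-fac}), and an exact series over the zeros of an entire function for a circular table with $m$ rows (Theorem~\ref{thm-id}). For a straight table we prove only that the corresponding series is an asymptotic expansion; its convergence for $m\ge3$ is left open.

Several ingredients have earlier sources. The route from a zero-free region to local limit theorems is taken in \cite{LPRS16,JPSS22} for Gibbs measures, and cluster expansions were applied to continuum packing in \cite{BESY08}. Bounding the variance from below by isolating small groups of seats is an idea of \cite{Penrose02,PS05}. Periodic corrections for sums of independent integer variables were studied by Dolgopyat and Hafouta \cite{DH22}. The combinatorial input is the local description of graphs with $g(G)=0$ due to Caro, Ellingham and Ramey \cite{CER98}. The main new step is a comparison of the generating function near a root of unity with its values near $1$, which holds in a complex disc of fixed radius (Lemma~\ref{lmm-roots}).

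\section{Expansions and zeros}

Throughout, $G$ is a finite simple graph with degrees at most $\Delta$, where $\Delta\ge2$. Unless stated otherwise, $c$, $C$ and the implied constants are positive and depend only on $\Delta$. We write $N[A]$ for the set of vertices at distance at most one from $A$.

Give the vertices independent arrival times $\tau_v$, uniform on $(0,1)$. The indicator $\xi_v$ that $v$ is finally occupied is the unique solution of the recurrence
\begin{equation}\label{rec}
    \xi_v=\prod_{u\sim v,\ \tau_u<\tau_v}(1-\xi_u).
\end{equation}
Put $I=\{v:\xi_v=1\}$, $X_G=|I|$ and $X_G(t)=\EE(t^{X_G})$. Every maximal independent set equals $I$ with positive probability, since its vertices may arrive first.

A path is \emph{decreasing} if the times decrease along it; a single vertex counts as such a path. Let $D(A)$ be the set of vertices reached from $A$ by decreasing paths, and put
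\[
    K(A):=N[D(A)]=\bigcup_{v\in A}K(v).
\]
We will use repeatedly the following consequence of the definitions and of \eqref{rec}.
\begin{itemize}
\item[(S)] For each fixed $\gamma\subseteq V$, the event $K(A)=\gamma$ depends only on the times in $\gamma$. On this event, those times also determine $K(v)$ and $\xi_v$ for all $v\in A$.
\end{itemize}
Exponential tails for sets of this kind are known from the study of local algorithms \cite{RV16}. We need a version with many starting points.

\begin{lmm}\label{lmm-exp}
Let $a_0=e^{-2\Delta}/(2\Delta)$. For $0\le a\le a_0$ and $A\subseteq V$,
\[
    \EE\left(e^{a|K(A)|}\right)\le e^{a|A|/a_0}.
\]
\end{lmm}
\begin{proof}
By Jensen's inequality it suffices to take $a=a_0$. Let $h(y)=1+2a_0e^{2\Delta y}$ for $0\le y\le1$. Then $h\le1+1/\Delta$, so $h^\Delta-1\le2\Delta(h-1)$, and
\begin{equation}\label{h}
    1+\int_0^y\left(h(x)^\Delta-1\right)\dd x\le h(y)-2a_0\le e^{-a_0}h(y).
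\end{equation}
We examine the times one by one. At the start the vertices of $A$ are \emph{pending}, with label $1$. At each step we examine a pending vertex $u$ with the largest label $y$, and $u$ ceases to be pending. If $\tau_u<y$, we \emph{accept} $u$, and each unexamined neighbor of $u$ becomes pending with label $\tau_u$, unless it already has a larger label.

The largest label never increases. Hence, if $w$ is accepted and $u\sim w$ has $\tau_u<\tau_w$, then $u$ is examined with a label at least $\tau_w$, whether before or after $w$, and is accepted. Thus the accepted vertices form $D(A)$, and the process stops after $|K(A)|$ steps.

Let $M_k$ be $e^{a_0k}$ times the product of the values of $h$ at the pending labels after $k$ steps. One step multiplies $M_k$ by at most $e^{a_0}h(\tau_u)^\Delta/h(y)$ if $\tau_u<y$, and by $e^{a_0}/h(y)$ otherwise. Since $\tau_u$ is uniform given the past, \eqref{h} shows that $M_k$ is a supermartingale. Optional stopping gives $\EE(e^{a_0|K(A)|})\le h(1)^{|A|}\le e^{|A|}$.
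\end{proof}

Say that $S$ is \emph{linked to} $U$ if its elements can be listed as $v_1,\dots,v_k$ so that each $K(v_i)$ meets $K(U\cup\{v_1,\dots,v_{i-1}\})$. The empty set is linked to every $U$.

\begin{lmm}\label{lmm-link}
For every $\eta>0$ there is $\ve=\ve(\Delta,\eta)>0$ such that, for all $U\subseteq V$,
\[
    \sum_{S\subseteq V}\ve^{|S|}\,\PP(S\text{ is linked to }U)^{1/3}\le e^{\eta|U|}.
\]
\end{lmm}
\begin{proof}
If $y\in K(u)\cap K(v)$, there is a walk from $v$ to $u$ made of a decreasing path, the vertex $y$, and an increasing path. Erasing repetitions and loops leaves a path that is a subsequence of the walk. It therefore consists of at most three monotone pieces.

Suppose that $S$ is linked to $U$. Starting from $T=\varnothing$, treat $v_1,v_2,\dots$ in turn. Follow such a path from $v_i$ to a vertex of $U\cup\{v_1,\dots,v_{i-1}\}$, and add its vertices to $T$, stopping before the first one that is already in $T$. We obtain a set $T\supseteq S$ such that
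\begin{itemize}
\item[(T1)] every component of $G[T]$ meets $U$;
\item[(T2)] $T$ is the disjoint union of at most $3|S|$ decreasing paths.
\end{itemize}
A fixed set of $\ell$ vertices has at most $(\Delta+1)^\ell$ partitions into directed paths, since such a partition is determined by the successor of each vertex, if any. Given at most $J$ disjoint paths with $\ell_1,\ell_2,\dots$ vertices, all are decreasing with probability $\prod_i1/\ell_i!\le J^\ell/\ell!$. Consequently, for any $\lambda>0$, the probability that the set splits into at most $J$ decreasing paths is at most
\begin{equation}\label{paths}
    \frac{(\Delta+1)^\ell J^\ell}{\ell!}\le e^{\lambda J}\left(\frac{\Delta+1}{\lambda}\right)^\ell.
\end{equation}
Take $J=3|S|$, $\ve=e^{-\lambda}$ and $\beta=2((\Delta+1)/\lambda)^{1/3}$. By the subadditivity of the cube root, the sum in the lemma is at most
\[
    \sum_{T}\sum_{S\subseteq T}(\beta/2)^{|T|}=\sum_T\beta^{|T|},
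\]
where $T$ ranges over the sets satisfying (T1). A given vertex lies in at most $\Delta^{2\ell}$ connected sets of size $\ell$, as one sees by walking around a spanning tree. Assigning each component of $T$ to one of its vertices in $U$ bounds the last sum by $(1-\Delta^2\beta)^{-|U|}$. This is at most $e^{\eta|U|}$ when $\lambda$ is large.
\end{proof}

The next result is our basic analytic tool. We write $\|W\|_3=(\EE|W|^3)^{1/3}$.

\begin{prop}\label{prop}
For every $\eta>0$ there is $\delta=\delta(\Delta,\eta)>0$ with the following property. If $t\in\mathbb C$ and $|t-1|\le\delta$, then $X_G(t)\ne0$, and
\begin{equation}\label{ratio}
    \left|\EE\left(Wt^{X_G}\right)\right|\le e^{\eta|U|}\,\|W\|_3\,|X_G(t)|
\end{equation}
for every $U\subseteq V$ and every bounded complex function $W$ of $(\tau_u,\xi_u)_{u\in U}$.
\end{prop}
\begin{proof}
Put $z=t-1$ and $\xi_S=\prod_{v\in S}\xi_v$, so that $t^{X_G}=\sum_Sz^{|S|}\xi_S$. Call a nonempty set $S$ a \emph{cluster} if the intersection graph of the sets $K(v)$, $v\in S$, is connected. Define
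\begin{align*}
    w(\gamma)&=\sum_{S\ne\varnothing}z^{|S|}\,\EE\left(\xi_S;\ S\text{ is a cluster},\ K(S)=\gamma\right),\\
    w_U(\gamma)&=\sum_{S}z^{|S|}\,\EE\left(W\xi_S;\ S\text{ is linked to }U,\ K(U\cup S)=\gamma\right).
\end{align*}
For $A\subseteq V$ let $\Xi(A)$ be the sum of $\prod_iw(\gamma_i)$ over all unordered families of disjoint nonempty subsets $\gamma_i$ of $A$, the empty family contributing $1$.

Given the times, every $S$ splits uniquely into a set $S_0$ linked to $U$ and clusters $S_1,S_2,\dots$ such that $K(U\cup S_0),K(S_1),K(S_2),\dots$ are disjoint. Conversely, every such collection arises from its union. Once these disjoint sets are prescribed, the corresponding factors are independent by (S). Hence
\begin{equation}\label{polymer}
    \EE\left(Wt^{X_G}\right)=\sum_\gamma w_U(\gamma)\,\Xi(V\setminus\gamma),
    \qquad X_G(t)=\Xi(V),
\end{equation}
the second identity being the case $U=\varnothing$, $W=1$ of the first.

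Let $a=a_0\min(1/3,\eta/2)$ and $\eta'=\min(\eta/2,\log(2-e^{-a}))$. Take $\ve$ from Lemma~\ref{lmm-link} for $\eta'$, and put $\delta=\ve e^{-a/a_0}$. H\"older's inequality and Lemma~\ref{lmm-exp} give
\[
    \EE\left(|W|e^{a|K(U\cup S)|};\ S\text{ is linked to }U\right)
    \le\|W\|_3\,e^{a(|U|+|S|)/a_0}\,\PP(S\text{ is linked to }U)^{1/3}.
\]
Summing over $S$, we obtain
\begin{equation}\label{wU}
    \sum_\gamma|w_U(\gamma)|e^{a|\gamma|}\le e^{\eta|U|}\|W\|_3.
\end{equation}
A cluster $S$ with $x\in K(S)$ is linked to $\{x\}$. The same computation, without the term $S=\varnothing$, therefore gives for each $x\in V$
\begin{equation}\label{KP}
    \sum_{\gamma\ni x}|w(\gamma)|e^{a|\gamma|}\le e^{\eta'}-1\le1-e^{-a}.
\end{equation}

We finish with the classical induction for polymer models \cite{GK71,Dobrushin96}. We claim that $\Xi(A)\ne0$ and $|\Xi(A\setminus\{x\})|\le e^a|\Xi(A)|$ whenever $x\in A$. Indeed,
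\[
    \Xi(A)=\Xi(A\setminus\{x\})+\sum_{x\in\gamma\subseteq A}w(\gamma)\,\Xi(A\setminus\gamma),
\]
and by induction on $|A|$ we have $|\Xi(A\setminus\gamma)|\le e^{a|\gamma|}|\Xi(A\setminus\{x\})|$. The claim now follows from \eqref{KP}. Thus $X_G(t)\ne0$ and $|\Xi(V\setminus\gamma)|\le e^{a|\gamma|}|X_G(t)|$. Together with \eqref{polymer} and \eqref{wU}, this proves \eqref{ratio}.
\end{proof}

\section{Mean and variance}

We first determine the order of the variance on an arbitrary graph, and then turn to the finer asymptotics available for the theater.

\begin{thm}\label{thm-var}
The variance $\sigma^2$ of $X_G$ satisfies
\begin{equation}\label{var}
    c\,g(G)\le\sigma^2\le C\,g(G).
\end{equation}
Moreover, $\Lambda(s):=\log X_G(e^s)$ is analytic in a disc $|s|\le c$, where
\begin{equation}\label{cum}
    \left|\Lambda^{(j)}(s)\right|\le j!\,C^j\sigma^2\qquad(j\ge2).
\end{equation}
\end{thm}
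In particular, along a sequence of graphs of bounded degree, the variance is of order $|V|$ if and only if $g(G)$ is. This supplies the criterion that is missing in \cite[\S2.7]{PS05}. Note also that $\sigma>0$ implies $\sigma\ge c$.

The proof rests on small configurations at which the number of diners can change. A \emph{switch} is a set $H=V\setminus N[S]$, with $S$ independent, such that $G[H]$ has maximal independent sets $A$ and $B$ with $|A|>|B|$ and with every vertex of $A$ adjacent to every vertex of $B$. Its \emph{jump} $|A|-|B|$ lies between $1$ and $\Delta-1$. A switch is contained in the ball of radius $2$ about any vertex of $B$, so only finitely many graphs $G[H]$ occur for given $\Delta$. For $q\ge2$, a \emph{$q$-switch} is a switch with a jump not divisible by $q$.

The following lemma is essentially that of \cite{CER98}; see also \cite{Caro97} for sizes modulo $q$.

\begin{lmm}\label{lmm-switch}
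If two maximal independent sets of $G$ contain $S$ and have sizes incongruent modulo $q$, then some $q$-switch is disjoint from $N[S]$.
\end{lmm}
\begin{proof}
Choose an independent set $S'\supseteq S$, maximal subject to the condition that the graph induced on $H=V\setminus N[S']$ has maximal independent sets $A,B$ of incongruent sizes. By maximality, for each $v\in H$ all maximal independent sets of $G[H]$ containing $v$ have congruent sizes. If $a\in A$ and $b\in B$ were equal or nonadjacent, a maximal independent set of $G[H]$ containing both would have size congruent to both $|A|$ and $|B|$. This is impossible, so $H$ is a $q$-switch.
\end{proof}

Let $\nu_q$ be the largest number of $q$-switches at mutual distances at least $7$. For $q\ge\Delta$ every switch is a $q$-switch, and we then write $\nu$ for $\nu_q$. Given $q$, fix such a family $H_1,\dots,H_{\nu_q}$. Let $U$ be the set of vertices within distance $7$ of its union, so that $|U|\le C\nu_q$.

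\begin{lmm}\label{lmm-family}
\textup{(i)} The residue of $X_G$ modulo $q$ is determined by $I\cap U$. Also $g(G)\le C\nu$.

\textup{(ii)} There are a random set $\mathscr A\subseteq\{1,\dots,\nu_q\}$, determined by the times in $U$, and a $\sigma$-field $\mathscr F$ with the following properties. The events $i\in\mathscr A$ are independent and have probability at least $p=p(\Delta)>0$. In the decomposition
\begin{equation}\label{split}
    X_G=X'+\sum_{i\in\mathscr A}|I\cap H_i|,
\end{equation}
both $\mathscr A$ and $X'$ are $\mathscr F$-measurable. Given $\mathscr F$, the summands are independent and distributed as $X_{H_i}:=X_{G[H_i]}$.
\end{lmm}
\begin{proof}
(i) Let $J$ be a maximal independent set and $S=J\cap U$. Every $q$-switch has a vertex within distance $6$ of some $H_i$, and this vertex lies in $N[S]$. By Lemma~\ref{lmm-switch}, all maximal independent sets containing $S$ have size congruent to $|J|$. This proves the first assertion.

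If $q>\max(\Delta,|V|)$, all these sets have size exactly $|J|$. For any independent set $J'$, one of them contains $S\cup(J'\setminus N[S])$. Hence $|J|\ge|J'|-(\Delta+1)|U|$, and $g(G)\le C\nu$.

(ii) Take an independent set defining $H_i$, and let $S_i$ consist of its vertices at distance $2$ from $H_i$. Then $N[S_i]$ is disjoint from $H_i$ and contains all neighbors of $H_i$ outside $H_i$. Put $i\in\mathscr A$ if all times in $S_i$ are less than $\frac12$ and all times in $N[S_i]\setminus S_i$ exceed $\frac12$. The sets $N[S_i]$ are disjoint, have bounded size, and avoid all the $H_j$. This gives the assertions about $\mathscr A$.

For $i\in\mathscr A$ the set $S_i$ is occupied, whatever the other times are. The rest of $I$ is then obtained by running the procedure on $G-\bigcup_{i\in\mathscr A}N[S_i]$, in which no edge leaves any $H_i$ with $i\in\mathscr A$. We may thus take for $\mathscr F$ the $\sigma$-field generated by $\mathscr A$ and the times outside $\bigcup_{i\in\mathscr A}H_i$.
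\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-var}]
Apply Lemma~\ref{lmm-family} with $q=\Delta$. Each $X_{H_i}$ is nonconstant, and there are finitely many possible laws. Therefore
\[
    \sigma^2\ge\EE\,\VV(X_G\mid\mathscr F)\ge p\sum_i\VV(X_{H_i})\ge c\nu\ge c'g(G).
\]
Let $\alpha$ be the smallest value of $X_G$. Then $t^{-\alpha}X_G(t)$ is a polynomial of degree $g(G)$, and by Proposition~\ref{prop} its zeros $\zeta$ satisfy $|\zeta-1|>\delta$, where $\delta=\delta(\Delta,1)$. As long as $|e^s-1|\le\delta/2$, we have
\[
    \left|\Lambda(s)-\alpha s\right|
    =\Biggl|\sum_\zeta\log\left(1+\frac{e^s-1}{1-\zeta}\right)\Biggr|\le g(G).
\]
Cauchy's estimates give $|\Lambda^{(j)}(s)|\le j!\,C^jg(G)$ for $j\ge2$ in a smaller disc. The case $j=2$, $s=0$ completes the proof of \eqref{var}, and \eqref{cum} follows.
\end{proof}

The proof shows that $\nu$ is also of order $\sigma^2$.

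We now consider the theater, for which $\Delta=4$. Let $\kappa_j$ denote the $j$th cumulant, so that $\kappa_1$ is the mean and $\kappa_2$ the variance.

\begin{thm}\label{thm-fac}
Fix $j\ge1$. There are real numbers $a_m,b_m,a,b$ and a constant $C_j$ such that, for all $m,n\ge1$,
\[
    \kappa_j(X_{m,n})=a_mn+b_m+O\left(\frac{m\,C_j^n}{n!}\right),
    \qquad a_m=am+b+O\left(\frac{C_j^m}{m!}\right),
\]
with implied constants depending only on $j$.
\end{thm}
We write $\mu_m$ and $\sigma_m^2$ for $a_m$ when $j=1$ and $j=2$, respectively. Thus the jamming density $\mu_m/m$ of $m$ rows is an affine function of $1/m$ up to a factorially small error. For $m=2$ and $j\le2$, the error terms in \cite{CHT15} are sharper than ours.

\begin{proof}
Let $G$ be the grid with $n\ge2$ columns, and let $U$ and $U'$ be its first and last columns. Take $j$ independent copies of the times, and put $\omega=e^{2\pi\bfi/j}$. For $R\subseteq V$ let
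\[
    \zeta_v^R=\sum_{1\le l\le j}\omega^l\,\xi_v^{R,l},
\]
where $\xi_v^{R,l}$ is the occupation indicator in $G-R$ for the $l$th copy, taken as $0$ if $v\in R$. The cumulants of $\sum_v\zeta_v^R$ of orders less than $j$ vanish, and the $j$th is $j\kappa_j(X_{G-R})$. This gives Cartier's formula
\begin{equation}\label{cartier}
    j\kappa_j(X_{G-R})=\sum_{v_1,\dots,v_j}\EE\prod_{1\le i\le j}\zeta_{v_i}^R.
\end{equation}
Let $K^*(v)$ be the union over the copies of the sets $K(v)$, computed in $G$. Property (S) holds for $K^*$ and the variables $\zeta_v^R$.

Each expectation in \eqref{cartier} may be restricted to the event that the intersection graph of $K^*(v_1),\dots,K^*(v_j)$ is connected. To see this, split the complementary event according to the component $B\subsetneq\{1,\dots,j\}$ of the index $1$, and to the two disjoint sets $\bigcup_{i\in B}K^*(v_i)$ and $\bigcup_{i\notin B}K^*(v_i)$. By (S) each term factorizes. A cyclic shift of the copies preserves the law but multiplies the factor belonging to $B$ by $\omega^{\pm|B|}\ne1$. That factor is therefore zero.

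Now combine \eqref{cartier} for $R=\varnothing,U,U',U\cup U'$ with the signs $+,-,-,+$. The combined integrand has modulus at most $4j^j$, and it vanishes unless $\bigcup_iK^*(v_i)$ meets both $U$ and $U'$. In that case the construction in Lemma~\ref{lmm-link} gives a connected set $T$ containing all the $v_i$ and meeting $U$ and $U'$. This set is a disjoint union of at most $3j+3$ paths, each decreasing in one of the copies, and $|T|\ge n$. Using the left side of \eqref{paths}, with a further factor $j^\ell$ for the choice of the copies, we find
\[
    \left|\kappa_j(X_{m,n})-2\kappa_j(X_{m,n-1})+\kappa_j(X_{m,n-2})\right|
    \le4j^jm\sum_{\ell\ge n}16^\ell\ell^j\frac{(5j(3j+3))^\ell}{\ell!}
    =O\left(\frac{m\,C_j^n}{n!}\right),
\]
where $X_{m,0}=0$. Summing the tails twice proves the first estimate.

Next interchange rows and columns in the last display, divide by $n$, and let $n\to\infty$. This gives $a_m-2a_{m-1}+a_{m-2}=O(C_j^m/m!)$, with $a_0=0$, and two summations prove the second estimate.
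\end{proof}

\section{An identity for $X^\circ_{m,n}(t)$}

For $n\ge3$, let $X^\circ_{m,n}$ be the number of diners when each of the $m$ rows is closed into a cycle of length $n$. We denote the probability generating functions of the circular and the straight table by $X^\circ_{m,n}(t)$ and $X_{m,n}(t)$.

\begin{thm}\label{thm-id}
For each $m\ge1$ there is an entire function $P_m(z,t)$ with $P_m(0,t)=1$, whose zeros $\rho_k(t)$ in $z$, repeated according to multiplicity, satisfy
\begin{equation}\label{id}
    X^\circ_{m,n}(t)=\sum_k\rho_k(t)^{-n}\qquad(n\ge3,\ t\in\mathbb C).
\end{equation}
The series converges absolutely. For fixed $t$, and any $R>0$ that is not the modulus of a zero,
\begin{equation}\label{asy}
    X_{m,n}(t)=\sum_{|\rho|<R}\Pi_\rho(n,t)\,\rho^{-n}+O\left(R^{-n}\right)\qquad(n\to\infty).
\end{equation}
Here $\rho$ runs over the distinct zeros, and $\Pi_\rho$ is a polynomial in $n$ of degree less than the multiplicity of $\rho$. The only zero of $P_m(z,1)$ is a simple zero at $z=1$.
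\end{thm}
Like the identity of \cite{CHT15}, formula \eqref{id} is at the same time an asymptotic expansion, and all zeros but one escape to infinity as $t\to1$. One cannot always let $R\to\infty$ in \eqref{asy}: by \cite{CHT15}, the sequence $X_{2,n}(-1)$ is nonzero but factorially small.

\begin{proof}
Describe a column by a state $\mathsf x=(y,a,b)$ in
\[
    \Omega=(0,1)^m\times\{0,1\}^m\times\{0,1\}^m,
\]
equipped with the product of Lebesgue and counting measures. Here $y$ lists the arrival times. The marks $a_h$ and $b_h$ are meant to record whether seat $h$ is blocked, on arrival, from the left and from the right. Let $e(\mathsf x)\in\{0,1\}^m$ be the outcome of the seating procedure, with times $y$, on those seats of the column for which $a_h=b_h=0$. Let $|e(\mathsf x)|$ be the number of seats it occupies. Put $M(\mathsf x,\mathsf x')=1$ if
\[
    a'_h=e_h(\mathsf x)\,\mathbf 1\{y_h<y'_h\}
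    \quad\text{and}\quad
    b_h=e_h(\mathsf x')\,\mathbf 1\{y'_h<y_h\}\qquad(1\le h\le m),
\]
and $M(\mathsf x,\mathsf x')=0$ otherwise.

Fix distinct times for the whole table. We claim that exactly one choice of marks makes $M=1$ for all consecutive columns, where for the straight table we also require $a=0$ in the first column and $b=0$ in the last. The marks of the actual process are such a choice. Conversely, for any such choice the values $e_h$ satisfy \eqref{rec}, so they are the actual indicators, and these determine the marks.

Let $\mathcal T_t$ be the operator on $L^2(\Omega)$ with kernel $M(\mathsf x,\mathsf x')\,t^{|e(\mathsf x')|}$. The kernel is bounded, so $\mathcal T_t$ is Hilbert--Schmidt, and it is a polynomial in $t$. Integrating over the times, we obtain
\[
    X^\circ_{m,n}(t)=\operatorname{tr}\mathcal T_t^n,\qquad
    X_{m,n}(t)=\int_\Omega u_t\cdot\mathcal T_t^{n-1}v,
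\]
where $u_t(\mathsf x)=t^{|e(\mathsf x)|}\mathbf 1\{a=0\}$ and $v(\mathsf x)=\mathbf 1\{b=0\}$.

We use the following standard facts about a Hilbert--Schmidt operator $\mathcal T$; see \cite[Ch.~1, 3, 9]{Simon05}. Its nonzero eigenvalues $\lambda_k$, counted with algebraic multiplicity, are square summable. For $n\ge2$, Lidskii's theorem gives $\operatorname{tr}\mathcal T^n=\sum_k\lambda_k^n$. The regularized determinant
\[
    \det\nolimits_2(1-z\mathcal T)=\prod_k(1-z\lambda_k)e^{z\lambda_k}
\]
is analytic in $z$ and $\mathcal T$. Finally, $(1-z\mathcal T)^{-1}$ is meromorphic, with poles at the points $1/\lambda_k$ of order at most the multiplicity.

Taking $P_m(z,t)=\det_2(1-z\mathcal T_t)$ proves \eqref{id}. The residue theorem, applied on $|z|=R$ to
\[
    \sum_{n\ge1}X_{m,n}(t)z^n=z\int_\Omega u_t\cdot(1-z\mathcal T_t)^{-1}v,
\]
proves \eqref{asy}. At $t=1$, \eqref{id} gives
\[
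    \sum_k\frac{(\lambda_kz)^3}{1-\lambda_kz}=\frac{z^3}{1-z}.
\]
Comparing poles and residues proves the last assertion.
\end{proof}

\section{Approximation theorems}

We return to a general graph, and recall that $L=\operatorname{lcm}(1,\dots,\Delta-1)$. The function $X_G(t)$ need not be small near an $L$th root of unity. It is, however, always dominated there by its values near $1$.

\begin{lmm}\label{lmm-roots}
\textup{(i)} If $\omega$ is a root of unity of order $q\ge2$ dividing $L$, then
\[
    |X_G(\omega e^s)|\le e^{-c\nu_q}|X_G(e^s)|\qquad(s\in\mathbb C,\ |s|\le c).
\]
\textup{(ii)} For each $\delta>0$ there is $\delta_1=\delta_1(\Delta,\delta)>0$ such that
\[
    |X_G(e^{s+\bfi\theta})|\le e^{-\delta_1\sigma^2}X_G(e^s)
\]
for all real $s$ and $\theta$ with $|s|\le\delta_1$ and $\operatorname{dist}(\theta,\frac{2\pi}L\mathbb Z)\ge\delta$.
\end{lmm}
\begin{proof}
(i) For a $q$-switch $H$, the variable $\omega^{X_H}$ is nonconstant, so $|X_H(\omega)|<1$. There are finitely many pairs $(G[H],\omega)$. Hence there is $r=r(\Delta)<1$ such that $|X_H(\omega t)/X_H(t)|\le r$ for all $t$ in a fixed neighborhood of $1$. With the notation of Lemma~\ref{lmm-family}, put
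\[
    W=\omega^{X'}\prod_{i\in\mathscr A}\frac{X_{H_i}(\omega t)}{X_{H_i}(t)}.
\]
This variable is $\mathscr F$-measurable. Conditioning on $\mathscr F$ gives
\[
    \EE\left(Wt^{X_G}\right)
    =\EE\Biggl((\omega t)^{X'}\prod_{i\in\mathscr A}X_{H_i}(\omega t)\Biggr)=X_G(\omega t).
\]
By Lemma~\ref{lmm-family}(i) and \eqref{split}, $W$ is also a function of $(\tau_u,\xi_u)_{u\in U}$. Moreover,
\[
    \|W\|_3\le\left(1-p+pr^3\right)^{\nu_q/3}=e^{-c_1\nu_q},
    \qquad |U|\le C_1\nu_q,
\]
where $c_1$ and $C_1$ depend only on $\Delta$. Proposition~\ref{prop} with $\eta=c_1/(2C_1)$ proves (i).

(ii) Every jump $d$ divides $L$, so $e^{\bfi d\theta}\ne1$ for the values of $\theta$ considered. By compactness there is $r=r(\Delta,\delta)<1$ such that $|X_H(e^{s+\bfi\theta})|\le rX_H(e^s)$ for all switches $H$ and all small real $s$. Apply Lemma~\ref{lmm-family} with $q=\Delta$. Conditioning on $\mathscr F$ gives
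\[
    |X_G(e^{s+\bfi\theta})|
    \le\EE\Biggl(e^{sX'}\prod_{i\in\mathscr A}rX_{H_i}(e^s)\Biggr)
    =\EE\left(r^{|\mathscr A|}e^{sX_G}\right).
\]
We conclude as in (i), with $W=r^{|\mathscr A|}$, using $\nu\ge c\sigma^2$.
\end{proof}

Let $\Phi$ be the standard normal distribution function, and put
\begin{equation}\label{pi}
    \pi_G(k):=L\,\PP(X_G\equiv k\bmod L)=\sum_{\omega^L=1}\omega^{-k}X_G(\omega).
\end{equation}

\begin{thm}[Central and local limit theorems]\label{thm-main}
Let $G$ have degrees at most $\Delta$, and suppose that $\sigma>0$. Then
\begin{equation}\label{BE}
    \sup_{x\in\mathbb R}\left|\PP\left(\frac{X_G-\mu}\sigma\le x\right)-\Phi(x)\right|\le\frac C\sigma.
\end{equation}
Uniformly for integers $k=\mu+x\sigma$ with $|x|\le c\sigma$,
\begin{equation}\label{LLT}
    \PP(X_G=k)=\frac{e^{-x^2/2+O(|x|^3/\sigma)}}{\sqrt{2\pi}\,\sigma}
    \left(\pi_G(k)+O\left(\frac{1+|x|}\sigma\right)\right).
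\end{equation}
Finally, the uniform estimate \eqref{main} holds.
\end{thm}
For a sequence of graphs of bounded degree with $\sigma>0$, Theorems~\ref{thm-var} and~\ref{thm-main} give exact criteria. The variable $X_G$ is asymptotically normal if and only if $g(G)\to\infty$; the condition is necessary because $X_G$ takes at most $g(G)+1$ values. When it holds, the classical local limit theorem is valid if and only if $X_G$ is asymptotically uniform modulo $L$.

The theorem is sharp in the following respects. The rate in \eqref{BE} is optimal for every $G$, since by Chebyshev's inequality some atom of $X_G$ has mass at least $c/\sigma$. For $N$ disjoint copies of the star $K_{1,d+1}$, the variable $X_G$ is $N$ plus $d$ times a binomial variable with parameters $N$ and $(d+1)/(d+2)$. When $d=1$ this law is skew, so the error in \eqref{main} has exact order $\sigma^{-2}$. Letting $d$ range from $1$ to $\Delta-1$ shows that any modulus valid in \eqref{main} for all graphs is a multiple of $L$. Finally, a single large star has large variance but only two values, so the constants must depend on $\Delta$.

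\begin{proof}
By Theorem~\ref{thm-var} and Lemma~\ref{lmm-roots}(i), we can fix $0<\delta<\pi/L$, depending only on $\Delta$, such that in the disc $|w|\le3\delta$ the estimate \eqref{cum} holds, $|\Lambda''(w)-\sigma^2|\le\sigma^2/2$, and
\[
    h_\omega(w):=\frac{X_G(\omega e^w)}{X_G(e^w)}
\]
is analytic with $|h_\omega|\le1$ whenever $\omega^L=1$. For real $s,u\in[-\delta,\delta]$, Cauchy's estimate gives
\begin{equation}\label{hw}
    h_\omega(s+\bfi u)=X_G(\omega)+O(|s|+|u|).
\end{equation}
For the same $s$ and $u$, put
\[
    \psi_s(u):=\Lambda(s+\bfi u)-\Lambda(s)-\bfi u\Lambda'(s)
    =-\int_0^u(u-v)\Lambda''(s+\bfi v)\dd v.
\]
Then $\Re\psi_s(u)\le-\sigma^2u^2/4$, and \eqref{cum} with $j=3$ yields
\begin{equation}\label{gauss}
    e^{\psi_s(u)}=e^{-\sigma^2u^2/2}
    +O\left(\sigma^2u^2(|s|+|u|)\,e^{-\sigma^2u^2/4}\right).
\end{equation}
By Esseen's smoothing inequality, the left side of \eqref{BE} is at most a constant multiple of
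\[
    \int_{-\delta}^{\delta}\left|e^{\psi_0(u)}-e^{-\sigma^2u^2/2}\right|\frac{\dd u}{|u|}+\frac1{\delta\sigma}.
\]
This is $O(1/\sigma)$ by \eqref{gauss}.

For \eqref{LLT} we use the saddle-point method. Take $\delta_1\le\delta$ from Lemma~\ref{lmm-roots}(ii), and suppose that $|x|\le\delta_1\sigma/2$. Since $\Lambda''\ge\sigma^2/2$ on $[-\delta,\delta]$, the equation $\Lambda'(s)=k$ has a real solution with $|s|\le2|x|/\sigma\le\delta_1$. Taylor's formula gives $s=x/\sigma+O(x^2/\sigma^2)$ and
\begin{equation}\label{rate}
    \Lambda(s)-ks=-\frac{x^2}2+O\left(\frac{|x|^3}\sigma\right).
\end{equation}
By Fourier inversion,
\[
    \PP(X_G=k)=\frac{e^{\Lambda(s)-ks}}{2\pi}
    \int_{-\pi}^{\pi}\frac{X_G(e^{s+\bfi\theta})}{X_G(e^s)}\,e^{-\bfi k\theta}\dd\theta.
\]
For each $L$th root of unity $\omega$, the arc $e^{\bfi\theta}=\omega e^{\bfi u}$, $|u|\le\delta$, contributes to the integral
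\[
    \omega^{-k}\int_{-\delta}^{\delta}h_\omega(s+\bfi u)\,e^{\psi_s(u)}\dd u
    =\frac{\sqrt{2\pi}}\sigma\left(\omega^{-k}X_G(\omega)+O\left(|s|+\frac1\sigma\right)\right),
\]
by \eqref{hw} and \eqref{gauss}. By Lemma~\ref{lmm-roots}(ii), the rest of the circle contributes $O(e^{-\delta_1\sigma^2})=O(\sigma^{-2})$. Summing over $\omega$ and using \eqref{pi} and \eqref{rate}, we obtain \eqref{LLT}.

It remains to prove \eqref{main}. Choose $c_2\le\delta_1/2$ so small that the error in \eqref{rate} is at most $x^2/4$ for $|x|\le c_2\sigma$. In this range, \eqref{LLT} bounds the difference in \eqref{main} by $O(\sigma^{-2}(1+|x|^3)e^{-x^2/4})$. For $|x|>c_2\sigma$, take $s=\pm c_2$ with the sign of $x$. Then
\[
    \PP(X_G=k)\le e^{\Lambda(s)-ks}\le e^{\frac34c_2^2\sigma^2-c_2|x|\sigma}\le e^{-c_2^2\sigma^2/4},
\]
and the Gaussian term in \eqref{main} is also exponentially small in $\sigma^2$.
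\end{proof}

\section{The theater model}

We finally show that the periodic factor is negligible for a rectangular array of seats. By symmetry we may assume that $m\le n$.

\begin{thm}\label{thm-theater}
Let $1\le m\le n$ and $n\ge7$, and let $\mu$ and $\sigma^2$ be the mean and variance of $X_{m,n}$. Then $\sigma^2\asymp mn$ and
\[
    \sup_{x\in\mathbb R}\left|\PP\left(\frac{X_{m,n}-\mu}\sigma\le x\right)-\Phi(x)\right|
    =O\left(\frac1{\sqrt{mn}}\right).
\]
For integers $k=\mu+x\sigma$ with $|x|\le(mn)^{1/6}$,
\[
    \PP(X_{m,n}=k)=\frac{e^{-x^2/2}}{\sqrt{2\pi}\,\sigma}
    \left(1+O\left(\frac{1+|x|^3}{\sqrt{mn}}\right)\right).
\]
All implied constants are absolute.
\end{thm}
For fixed $m$, Theorem~\ref{thm-fac} gives $\mu=\mu_mn+O(1)$ and $\sigma^2=\sigma_m^2n+O(1)$, where $\sigma_m>0$. Substituting these values shows that \eqref{CHT} holds with $2$ replaced by any $m\ge1$.

\begin{proof}
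Here $\Delta=4$ and $L=6$. To exhibit a switch $H$, it suffices to give an independent set $S$ such that $N[S]$ avoids $H$ and contains $N[H]\setminus H$. Indeed, adding to $S$ a maximal independent set of $G-(N[S]\cup H)$ then leaves exactly $H$.

For $m\ge3$, take
\[
    H=\{(i,j-1),(i,j),(i,j+1)\},
\]
where $3\le j\le n-2$ and either $i=1$ or $3\le i\le m-2$. Let $S$ consist of those of the six points $(i\pm2,j)$ and $(i\pm1,j\pm2)$ that lie in the grid. For $m=1$, take the same $H$ with $i=1$ and $4\le j\le n-3$, and let $S=\{(1,j\pm3)\}$. In both cases $H$ is a switch with jump $1$. There are at least $cmn$ such switches, and each is within distance $6$ of boundedly many others. Hence $\nu_q\ge cmn$ for every $q\ge2$.

For $m=2$ and $3\le j\le n-2$, take
\[
    H=\{(1,j),(2,j-1),(2,j),(2,j+1)\},\qquad S=\{(1,j\pm2)\}.
\]
This is a switch with jump $2$, so $\nu_q\ge cn$ for every $q\ge3$. For the remaining root $\omega=-1$ we use the formula of \cite[Theorem~2]{CHT15},
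\[
    X_{2,n}(-1)=-\frac{(-2)^{n-1}}n\sum_{0\le k<n}\frac{k!\,(n-1-k)!}{(2k)!\,(2n-2-2k)!}.
\]
Since $2^kk!/(2k)!\le1/k!$, it gives $|X_{2,n}(-1)|\le2^{n-1}/n!$.

In all cases $\nu\ge cmn$ and $g(G)\le mn$, so that $\sigma^2\asymp mn$. By \eqref{pi} and Lemma~\ref{lmm-roots}(i) at $s=0$, we have $\pi_G(k)=1+O(e^{-cmn})$. The theorem now follows from Theorem~\ref{thm-main} when $mn$ is large. For the finitely many remaining pairs $(m,n)$, it holds after enlarging the constants.
\end{proof}

The dining table is exceptional here. In a maximal arrangement on two rows, consecutive diners sit in opposite rows, so the parity of $X_{2,n}$ is decided by the two end diners. Thus $\nu_2$ stays bounded, and the parity is equidistributed through cancellation. A theorem requiring many switches of odd jump would miss this case, while \eqref{main} covers it.

\end{document}
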